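# On equivariant holomorphic fillings without convexity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Equivariant fillings

A compact CR manifold seldom has a large automorphism group, and it is rarer still for such a group to extend to a complex manifold that it bounds. Both principles are theorems when the Levi form is definite. We study what remains of them in complex dimension two when nothing is assumed about its sign. We then determine which real hypersurfaces an automorphism of a compact surface can preserve.

As in [Kl], we work in the real-analytic category. CR manifolds have dimension 3, and hypersurfaces are real-analytic and non-singular unless otherwise stated. Automorphism groups carry the topology of uniform convergence. A CR manifold has *finite type* if it contains no germ of complex curve.

**Definition** (Kloeckner). A *filling* of a compact CR manifold $M$ is a compact connected complex surface $R$ with analytic boundary isomorphic to $M$. It is *equivariant* relative to $F\subset\operatorname{Aut}(M)$ if the elements of $F$ extend to automorphisms of $R$.

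For $m\ge1$, let $B_m=\{|z|^2+|w|^{2m}<1\}\subset\mathbb C^2$ be the Thullen domain and $S_m$ its boundary. The Webster–Schoen theorem [Sc] says that $S_1$ is the only compact connected strictly pseudoconvex CR 3-manifold with non-compact automorphism group. Its equivariant fillings are known.

**Theorem 1.1** (Kloeckner [Kl]). *A filling of $S_1$ that is equivariant relative to a closed non-compact group is either $\overline B_1$ or a blow-up of $\mathbb P^2\setminus B_1$ at interior points.*

Here and below, the blown-up points may be infinitely near. Our first two results remove pseudoconvexity from both theorems.

**Theorem A.** *Let $M$ be a compact connected CR manifold of finite type. If $\operatorname{Aut}(M)$ is not compact, then $M$ is isomorphic to some $S_m$.*

**Theorem B.** *Let $R$ be a filling of a compact connected CR manifold of finite type, equivariant relative to a group that is not relatively compact. Then $R$ is either some $\overline B_m$ or a blow-up of $\mathbb P^2\setminus B_1$ at interior points.*

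The closest earlier result is due to Bedford and Pinchuk [BP]: a bounded domain of $\mathbb C^2$ with analytic boundary and non-compact automorphism group is some $B_m$. Verma [Ve] treats a local version for bounded domains, and Kim and Yoccoz [KY] treat CR germs with a contraction. In Theorem A the manifold is not assumed to bound anything or to be globally embeddable, and no fixed point is given.

### 1.2. Positive entropy

McMullen [Mc] found surface automorphisms of positive entropy with a Siegel domain. They preserve small spheres, on which they act as rotations. At the end of [Kl], Kloeckner asks whether an automorphism of positive entropy can preserve a real hypersurface $H$ and generate on it a group that is *not* relatively compact. He singles out two cases:

1. $H$ has finitely many singular points and is strictly pseudoconvex elsewhere;
2. $H$ is non-singular, and strictly pseudoconvex off a submanifold.

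In the analytic category the answer to the second is negative, with no condition at all on the Levi form.

**Theorem C.** *Let $f$ be an automorphism of positive entropy of a compact complex surface, and $H$ an invariant compact hypersurface. Then $H$ has finite type, and the iterates $f^n$, $n\in\mathbb Z$, are uniformly Lipschitz on a neighbourhood of $H$. In particular they generate a relatively compact group on $H$.*

So $H$ lies in the Fatou set, and the boundary of a periodic Fatou component is never a non-singular analytic hypersurface. (Compare [BK2] for Hénon maps.) The answer to the first question is positive.

**Theorem D.** *Some rational surface has an automorphism of positive entropy preserving a topological 3-sphere $H$ with the following properties. Off two points $p_\pm$, the sphere is analytic and strictly pseudoconvex, and every orbit in $H\setminus\{p_\pm\}$ goes from $p_-$ to $p_+$.*

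### 1.3. Closed surfaces

These results lead to a classification with no hypothesis on the hypersurface.

**Theorem E.** *Let $H$ be a compact connected hypersurface of a compact Kähler surface $X$. Suppose that the automorphisms of $X$ preserving $H$ induce on it a group that is not relatively compact. Then one of the following holds.*

1. *$X$ is a blow-up of $\mathbb P^2$ away from $\overline B_1$, and $H=S_1$.*
2. *$H$ is a union of fibres of a fibration of genus $0$ or $1$.*
3. *$X$ has a ruling with a section contained in $H$, and $H$ cuts the general fibre $\mathbb P^1$ along a round circle. These circles are preserved by a hyperbolic or parabolic flow of automorphisms of $X$ tangent to the fibres.*

The third case occurs with Levi forms of both signs. Take a compact curve $\Gamma$, a non-constant real-analytic function $\varphi$ on it, and the closure of $\{\operatorname{Im}y=\varphi(z)\}$ in $\Gamma\times\mathbb P^1$.

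### 1.4. Local facts

We write $\xi$ for the complex plane field of a CR manifold. An *embedding* is an injective analytic CR local diffeomorphism. Analytic CR maps extend holomorphically to a neighbourhood. We use two deeper results about hypersurfaces of finite type in $\mathbb C^2$.

**(H)** (Huang [Hu]) *A continuous CR map between two such hypersurfaces is analytic.*

**(K)** (Kruzhilin–Loboda [KL] at strictly pseudoconvex points, Kolář [Ko, §8] at the others) *Suppose that a germ is not isomorphic to the germ of any $S_m$ at $(1,0)$. Then its only automorphism whose differential has both eigenvalues equal to $1$ is the identity. The automorphisms of the germ of $S_m$ at $(1,0)$ extend to $S_m$.*

We have $\operatorname{Aut}(S_1)=\mathrm{PU}(2,1)$. For $m\geq2$ the automorphisms of $S_m$ are the maps
$$(z,w)\mapsto\big(\gamma(z),\,e^{i\vartheta}\gamma'(z)^{1/2m}w\big),\qquad \gamma\in \mathrm{PU}(1,1).\tag{1}$$
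An automorphism $A$ that is not elliptic has fixed points $p_\pm\in S_m$, equal when $A$ is parabolic, and $A^n\to p_+$ locally uniformly on $\overline B_m\setminus\{p_-\}$.

Finally, if a compact connected CR manifold is not Levi-flat, its germs of curves fill finitely many disjoint smooth compact curves. Indeed, in normal coordinates $\operatorname{Im}w=\varphi(z,\operatorname{Re}w)$ they are the curves $\{w=u_0\}$ with $\varphi(\cdot,u_0)=0$, and such $u_0$ are isolated.

## 2. Dynamics of CR automorphisms

This section proves Theorem A. We rescale a divergent sequence of automorphisms until it converges to an embedding of an entire polynomial model into $M$. We then show that the image misses only one point, and identify the germ at that point.

The models come from the scaling method of Bedford and Pinchuk. The choice of scales follows Zalcman [Za], and the overall scheme follows Ferrand's work in conformal geometry [Fe]. The main difficulty is the lack of a Schwarz lemma. We replace it by a Hölder normalisation and a Liouville theorem.

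### 2.1. Models and blow-ups

Fix $M$ as in Theorem A, and let $k$ bound the Kohn type of its points. A *model* is a hypersurface
$$M_P=\{\operatorname{Im}w=P(z)\},$$
where $P$ is a real non-harmonic polynomial of degree at most $k$ with $P(0)=0$. It has coordinates $z$ and $u=\operatorname{Re}w$, and type at most $k$ everywhere.

Choose a Hermitian norm on $\xi$; on a model, take $|dz|$. The distance $d$ is the infimum of the lengths of curves tangent to $\xi$. On a model,
$$|x|\le C(1+d(0,x))^k,\qquad d(0,x)\le C(1+|x|)^k.\tag{2}$$
The first inequality holds because $|\dot u|\le C(1+|z|)^{k-1}|\dot z|$ along such curves. For the second, lift a segment of the $z$-plane, then use the invariance under translations in $u$.

We write $N_n\to N$ in two situations.

- $N_n=N=M$.
- $N=M_P$, and $N_n$ contains a graph $\{\operatorname{Im}w=\varphi_n(z,u)\}$. The domains of the $\varphi_n$ exhaust $\mathbb C\times\mathbb R$, the $\varphi_n$ tend to $P$ in $C^\infty_{\rm loc}$, and the norms tend to $|dz|$.

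In the second situation we identify the graphs with subsets of $N$ by means of $(z,u)$. Balls of fixed radius about $0$ then stay in a compact set, and the distances $d_n$ converge locally uniformly to $d$. This follows from the ball–box theorem [NSW], whose constants are uniform along such a sequence.

**Lemma 2.1.** *Let $N_n\to N$, $x_n\to x$ and $r_n\to0$. After extraction, and in suitable coordinates centred at $x_n$, the manifolds $N_n$ with norms divided by $r_n$ converge to a model.*

*Proof.* Choose converging holomorphic coordinates at $x_n$ in which the norm on $\xi_{x_n}$ is $|dz|$ and $N_n$ is given by
$$\operatorname{Im}w=P_n(z)+O\big(|z|^{k+1}+|u||z|+u^2\big).$$
Here $P_n$ has degree at most $k$ and no harmonic monomial, and the remainder is bounded in $C^\infty$. Since the type at $x$ is at most $k$, the limit of $P_n$ is non-zero. So the largest modulus $\delta_n$ of a coefficient of $P_n(r_nz)$ satisfies $cr_n^k\le\delta_n\le Cr_n^2$. In the coordinates $(z/r_n,w/\delta_n)$ the remainder is $O(r_n)$ in $C^\infty_{\rm loc}$. The principal part subconverges to a non-harmonic polynomial. ∎

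### 2.2. Limits of embeddings

**Lemma 2.2.** *Let $N_n\to N$ and $N_n'\to N'$, and let $O\subset N$ be open and connected. Suppose that embeddings $h_n$ of open subsets of $N_n$ into $N'_n$ converge locally uniformly on $O$ to a non-constant map $h$. Then $h$ is an embedding, and each point of $h(O)$ has a neighbourhood contained in $h_n(O)$ for all large $n$.*

*Proof.* The map $h$ is CR in the sense of distributions, hence analytic by (H).

Suppose that $x$ is not isolated in its fibre. The holomorphic extension of $h$ sends the Segre curves of all nearby points of the fibre into the Segre curve $\Sigma$ of $h(x)$. The Segre map is finite at a point of finite type, so infinitely many of these curves are distinct. Therefore $h$ sends a neighbourhood of $x$ into $\Sigma\cap N'$, which has real dimension at most $1$. The complex linear map $dh|_\xi$ must then vanish, and $h$ is constant. This is a contradiction, so the fibres are discrete.

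Given $x$, take a small ball $B\ni x$ with $h(x)\notin h(\partial B)$. Take also a connected neighbourhood $V$ of $h(x)$ that misses $h_n(\partial B)$ for large $n$. The set $h_n(B)\cap V$ is non-empty, open and closed in $V$, so $V\subset h_n(B)$.

This proves the last assertion and shows that $h$ is open. It also shows that $h$ is injective: if $x'\notin\overline B$ had the same image as $x$, then $h_n(x')$ would lie in $h_n(B)$. Finally $h^{-1}$ is a locally uniform limit of the $h_n^{-1}$, so it is CR, hence analytic. ∎

The next lemma is Webster's algebraicity theorem [We]. We recall the argument because we need a bound on the degree.

**Lemma 2.3.** *There is $D=D(k)$ such that each component of a local isomorphism $g=(F,G)$ from a model $M_P$ to a model $M_{P'}$ satisfies a non-trivial polynomial equation, over $\mathbb C[z,w]$, of total degree at most $D$.*

*Proof.* Work near a strictly pseudoconvex point $(z_0,w_0)$. On the complexification $\{w-w^*=2iP(z,z^*)\}$, put $L=\partial_z+2iP_z\partial_w$ and evaluate $\bar g$ at $(z^*,w^*)$. Then
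$$G-\bar G=2iP'(F,\bar F),\qquad LG=2iP'_z(F,\bar F)\,LF .$$
Since $LF\neq0$ and $P'_{z\bar z}\ne0$, these equations express $\bar g(z^*,w^*)$ algebraically in terms of $(z,w,z^*)$ and the 1-jet of $g$ at $(z,w)$. By differentiation, the 1-jet of $\bar g$ is algebraic in $(z,w,z^*)$ and the 2-jet of $g$.

Use this with $(z,w)=(z_0,w_0)$, and substitute the result in the conjugate equations. We find that $g(z,w)$ is an algebraic function of $(z,z^*)$ when
$$w=w_0+2i\big(P(z,z^*)-P(z_0,z^*)\big).$$
At a general point this equation can be solved for $z^*$. We have made a fixed number of differentiations, substitutions and eliminations, starting from polynomials of degree at most $k$. So the degrees are bounded in terms of $k$. ∎

From now on we fix $0<\alpha<1/(2k^2D)$.

**Lemma 2.4.** *No embedding $h:M_P\to M_{P'}$ satisfies $d(h(x),h(y))\le d(x,y)^\alpha$ for all $x,y$.*

*Proof.* Apply Lemma 2.3 to $g=h^{-1}$, defined on $O=h(M_P)$. Let $a(z,w)$ be the product of the leading coefficients of the two equations. The usual bound on the roots of a polynomial gives
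$$|g(y)|\le C(1+|y|)^{2D}/|a(y)|\qquad(y\in O).$$
Hence $O\setminus\{a=0\}$ is closed in $M_{P'}\setminus\{a=0\}$. The latter set is connected, because $M_{P'}$ contains no curve and so meets $\{a=0\}$ in dimension at most $1$. It is therefore contained in $O$.

Choose $z_0$ with $a(z_0,\cdot)\not\equiv0$, and put $y_t=(z_0,t+iP'(z_0))$. For large real $t$ we have $y_t\in O$ and $|g(y_t)|\le Ct^{2D}$. The Hölder bound and (2) now give $t\le Ct^{2k^2D\alpha}$, which is absurd. ∎

**Proposition 2.5.** *Let $N_n\to N$, let $h_n:N_n\to M$ be embeddings, and let $O\subset N$ be connected, open and relatively compact. After extraction, one of the following holds.*

1. *The $h_n$ converge locally uniformly on $O$.*
2. *There is an embedding of a model into $M$, and some non-empty open subset of $M$ lies in $h_n(O)$ for all large $n$.*

*Proof.* Put $\delta_n(x)=\min(1,d_n(x,N\setminus O))$, with $\delta_n=1$ if $O=N$. Consider on $\overline O\times\overline O$ the function
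$$Q_n(x,y)=\min(\delta_n(x),\delta_n(y))^\alpha\,\frac{d(h_n(x),h_n(y))}{d_n(x,y)^\alpha}.$$
Each $h_n$ is locally Lipschitz, so $Q_n$ extends continuously by $0$ to the diagonal. Let $(x_n,y_n)$ be a point where it is maximal. If the maxima are bounded, Ascoli's theorem gives the first case.

Otherwise assume that they tend to infinity, and put
$$r_n=d_n(x_n,y_n),\qquad s_n=d(h_n(x_n),h_n(y_n)).$$
Since $s_n$ is bounded, $r_n/\delta_n(x_n)\to0$. Fix $\rho>0$. The ball of radius $\rho r_n$ about $x_n$ eventually lies in $O$, and on it $\delta_n/\delta_n(x_n)\to1$. By maximality, on this ball,
$$\frac{d(h_n(x),h_n(y))}{s_n}\le(1+o(1))\Big(\frac{d_n(x,y)}{r_n}\Big)^\alpha .\tag{3}$$
Blow up the source at $x_n$ with scale $r_n$, by Lemma 2.1, to get a model $M_P$.

If $s_n\to0$, blow up the target at $h_n(x_n)$ with scale $s_n$. By (3), the rescaled maps subconverge to a map between models that is $\alpha$-Hölder with constant $1$. It is non-constant, since the rescaled points $x_n,y_n$ are at distance $1$ and so are their images. This contradicts Lemmas 2.2 and 2.4.

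So no subsequence of $s_n$ tends to $0$. By (3), the maps subconverge, with the target unchanged, to a non-constant map $M_P\to M$. Lemma 2.2 gives the second case. ∎

### 2.3. The point at infinity

**Lemma 2.6.** *The image of an embedding $h:M_P\to M$ is the complement of a point.*

*Proof.* After a change of coordinates, $P$ has no harmonic monomial. Let $e$ be its degree, and put
$$\|(z,u)\|=(|z|^{2e}+u^2)^{1/2e},\qquad h_n(z,u)=h(4^nz,4^{ne}u).$$
Then $h_n$ is an embedding of the model defined by $4^{-ne}P(4^nz)$. These models converge to the one defined by the top-degree part of $P$.

Let $O=\{1/2<\|\cdot\|<2\}$ and $S=\{\|\cdot\|=1\}$. The sets $h_n(O)$ are pairwise disjoint, so the second case of Proposition 2.5 occurs for no subsequence. By Lemma 2.2, no subsequence has a non-constant limit on $O$ either. Hence some subsequence of $h_n(S)$ shrinks to a point $p$.

Let $\beta$ be a small coordinate ball about $p$. For large $n$ in the subsequence, the connected set $M\setminus\beta$ misses $h_n(S)$ and meets $h(\{\|\cdot\|<4^n\})$. It is therefore contained in the latter set. Thus $h(M_P)\supset M\setminus\{p\}$, and equality holds because $M_P$ is not compact. ∎

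*Proof of Theorem A.* If $\operatorname{Aut}(M)$ is equicontinuous, it is compact by Ascoli's theorem and (H). Otherwise Proposition 2.5, with $N_n=O=M$, and Lemma 2.6 show that $M=M_P\cup\{p\}$.

The translations $\tau_t:u\mapsto u+t$ extend to homeomorphisms of $M$ fixing $p$. A point is removable for bounded CR functions in dimension 3, as a cut-off argument shows. So the $\tau_t$ are automorphisms, by (H).

Let $b(t)$ and $a(t)$ be the eigenvalues of $d\tau_t$ on $\xi_p$ and on $T_pM/\xi_p$. They are measurable, hence continuous, homomorphisms of $\mathbb R$. The invariance of the leading term of the equation of $M$ gives $a=|b|^{l}$, where $l$ is the type at $p$.

The lines $\{z=c\}$ with $|c|$ large are complete orbits lying in arbitrarily small neighbourhoods of $p$. So no $\tau_t$ is a contraction at $p$, and $|b|=a=1$. Hence $b(T)=1$ for some $T\neq0$. Since $\tau_T$ is not the identity near $p$, (K) provides an isomorphism $\Phi$ from the germ $(M,p)$ to the germ of some $S_m$ at $p'=(1,0)$. It conjugates $\tau_1$ to an element $A\in\operatorname{Aut}(S_m)$.

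This element has non-constant orbits tending to $p'$ in both directions, so it is parabolic. On each compact subset of $M\setminus\{p\}$, the map $A^{-n}\Phi\tau_n$ is defined and independent of $n$ for $n$ large. The same holds for $\tau_{-n}\Phi^{-1}A^n$ on $S_m\setminus\{p'\}$. We obtain mutually inverse isomorphisms between $M\setminus\{p\}$ and $S_m\setminus\{p'\}$. They extend to homeomorphisms of the one-point compactifications, which are analytic as before. ∎

## 3. Fillings and closed surfaces

We first show that among the $S_m$ only the round sphere has an equivariant concave side. We then exclude complex curves from a hypersurface invariant under an automorphism of positive entropy. The remaining cases of Theorem E come from fibrations and algebraic groups.

### 3.1. Fillings of the Thullen spheres

*Proof of Theorem B.* By Theorem A the boundary is some $S_m$. By the appendix, the group contains a non-elliptic element $A$; let $f$ be its extension to $R$. The identification of $S_m$ with $\partial R$ extends to a biholomorphism $\Phi$ of neighbourhoods, and $f\Phi=\Phi A$ near $S_m$. We extend this conjugacy along basins, as in [Kl].

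Suppose first that $\Phi$ sends the inner side of $S_m$ into $R$. The formula $f^{-n}\Phi A^n$, for $n$ large, defines a local biholomorphism on $\overline B_m\setminus\{p_-\}$. It agrees with $\Phi$ on a collar, so it extends to $\overline B_m$. Its image is open and closed in $R$. It is thus a covering, and it has degree one because it is injective on the boundary.

Otherwise, glue $\overline B_m$ to $R$ by $\Phi$. This gives a closed surface $X$ on which $f$ acts, and $\Phi$ extends to a neighbourhood of $\overline B_m$. Assume that $m\geq2$, so that $A$ has the form (1). On $\mathbb P^1\setminus\{p_-\}$ put
$$\phi(z)=f^{-n}\Phi(\gamma^n(z),0)\qquad(n\text{ large}).$$
This agrees with $\Phi(z,0)$ on the unit disc, hence near its closure. We obtain an immersion $\phi:\mathbb P^1\to X$ with $\phi\gamma=f\phi$. Let $\mathcal N$ be its normal bundle.

Near the closed disc, $\partial_w^{\otimes2m}\otimes dz$ is a nowhere vanishing section of $\mathcal N^{2m}\otimes K_{\mathbb P^1}$. By (1), $f$ multiplies it by a constant. The same procedure therefore extends it, without zeros, to $\mathbb P^1$. Thus $2m\deg\mathcal N=2$, contrary to $m\geq 2$.

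So $m=1$, and Theorem 1.1 applies to the closed non-compact group generated by $A$. ∎

**Corollary 3.1.** *Let $H$ be a compact connected hypersurface of finite type in a compact complex surface $X$. If the automorphisms preserving $H$ are not relatively compact on it, then $(X,H)$ is as in Theorem E(1). Moreover these automorphisms have zero entropy.*

*Proof.* By Theorem A, $H$ is some $S_m$. Cut $X$ along $H$. The first case of the preceding proof shows that the component on the convex side is $\overline B_m$, and Theorem B describes the other one. An automorphism preserving $H$ agrees on it with an element of $\mathrm{PU}(2,1)$. So it lifts a linear map of $\mathbb P^2$, and its entropy is zero. ∎

### 3.2. Positive entropy

Let $f$ be an automorphism of entropy $\log\lambda>0$ of a compact surface $X$. We recall some facts from [Ca].

The surface is Kähler. There are nef isotropic classes $\theta^\pm$ with $f^*\theta^\pm=\lambda^{\pm1}\theta^\pm$ and $\theta^+\cdot\theta^-=1$. The other eigenvalues of $f^*$ on $H^2(X,\mathbb R)$ have modulus $1$, and for every class $c$,
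$$\lambda^{-n}f^n_*c\longrightarrow(c\cdot\theta^+)\,\theta^-.\tag{4}$$
The intersection form is negative definite on the orthogonal of $\theta^\pm$ in $H^{1,1}(X,\mathbb R)$.

Let $Z$ be the union of the curves orthogonal to the big and nef class $\theta=\theta^++\theta^-$. Let $\omega$ be a smooth form representing $\theta$. By [CT] there are a Kähler form $\kappa$ and a function $\psi$, smooth off $Z$ and tending to $-\infty$ along $Z$, such that
$$\omega+dd^c\psi\ge\kappa.\tag{5}$$

**Lemma 3.2.** *Let $H$ be a compact hypersurface of a compact Kähler surface, and let $W\subset H^2(X,\mathbb R)$ be Poincaré dual to the image of $H_2(H,\mathbb R)$. Then $W$ is totally isotropic. If $H$ is invariant under $f$ as above, then $W$ is orthogonal to $\theta^\pm$.*

*Proof.* The boundary of a tubular neighbourhood is a double cover of $H$ disjoint from $H$, and it maps onto $H_2(H,\mathbb R)$. This gives the first assertion.

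Suppose that $c\in W$ and $c\cdot\theta^+\neq0$. By (4), $\theta^-\in W$. Since $f_*$ preserves a lattice in $W$, its determinant on $W$ is $\pm1$. So $\lambda^{-1}$ is an eigenvalue on $W$ as well as $\lambda$, and $\theta^+\in W$. This contradicts isotropy. The same argument applies to $f^{-1}$. ∎

In particular, a compact curve in any compact hypersurface has self-intersection $0$.

**Proposition 3.3.** *An $f$-invariant compact connected hypersurface $H$ has finite type.*

*Proof.* A compact curve in $H$ would be isotropic and orthogonal to $\theta^\pm$, which is impossible. It remains to exclude the case where $H$ is Levi-flat.

In that case $H$ carries a non-zero positive $dd^c$-closed current $S$ directed by the Levi foliation [Ga, FS]. In a flow box, $S=\int h_t[D_t]\,d\nu(t)$, where the $h_t$ are positive harmonic functions on the plaques. By the $dd^c$-lemma, $S$ has a class $\{S\}\in H^{1,1}(X,\mathbb R)$. Its mass is $\|S\|=\{S\}\cdot[\kappa]$.

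No component of $Z$ lies in $H$, so $S$ gives no mass to $Z$. Let $\psi_j$ be a regularised maximum of $\psi$ and $-j$. The smooth forms $\omega+dd^c\psi_j$ are uniformly bounded below, and they are at least $\kappa$ outside shrinking neighbourhoods of $Z$. Hence $\{S\}\cdot\theta\ge\|S\|>0$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $\{S\}\cdot\theta^+>0$.

By (4), the currents $\lambda^{-n}f^n_*S$ have bounded mass, and their classes tend to a positive multiple of $\theta^-$. Let $\beta$ be a smooth 1-form. Integrate by parts on the plaques, and use Harnack's inequality $|dh_t|\le Ch_t$ and the Cauchy–Schwarz inequality. This gives
$$|\langle f^n_*S,d\beta\rangle|\le C_\beta\,\|S\|^{1/2}\|f^n_*S\|^{1/2}=O(\lambda^{n/2}).$$
So any limit of $\lambda^{-n}f^n_*S$ is a closed current supported on $H$. Its class lies in $W$ and is not orthogonal to $\theta^+$, contrary to Lemma 3.2. ∎

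*Proof of Theorem C.* Passing to an iterate, we may assume that $H$ is connected. By Proposition 3.3, Corollary 3.1 and (H), the closure $K$ of $\{f^n|_H\}$ is a compact group of analytic automorphisms.

Let $K_j$ be the set of elements of $K$ that extend to a $j$-Lipschitz holomorphic map on the $1/j$-neighbourhood of $H$. These sets are closed and cover $K$. By Baire's theorem one of them has non-empty interior, so finitely many of its translates by powers of $f$ cover $K$. By uniqueness of holomorphic extensions, the $f^n$ are uniformly Lipschitz on the corresponding neighbourhood. ∎

### 3.3. Fibrations and flows

We now prove Theorem E. Let $G$ be the group of automorphisms of $X$ preserving $H$; it is not compact. By Corollary 3.1 we may assume that $H$ is not of finite type. By Proposition 3.3, no element of $G$ has positive entropy.

We shall use the following remark several times. If a fibration $\pi$ has rank at most $1$ on an open subset of $H$, then $H$ is a union of fibres. Indeed, by analyticity the rank is at most $1$ everywhere. So a general point of $H$ lies on a smooth fibre contained in $H$, and one passes to the limit.

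**Lemma 3.4.** *If $G$ acts on $H^2(X,\mathbb Z)$ through an infinite group, then case (2) holds.*

*Proof.* Some $f\in G$ has infinite order on cohomology, and it is parabolic since its entropy is zero. We use the description of such maps in [CD, §3]. The map $f$ preserves a fibration $\pi$ of genus $1$. If $X$ is not a torus, an iterate of $f$ acts on the smooth fibres by translations, and these have dense orbits in a dense set of fibres.

If $X$ is a torus, an iterate of $f$ is $x\mapsto x+Nx+a$, where $N^2=0$ and the image of $N$ is the direction of the fibres. Its $n$-th power is $x+n(Nx+a)+\binom n2Na$. For $x$ in a general fibre, no character that is non-trivial on the image of $N$ sends $Nx+a$ to a root of unity. By Weyl's equidistribution theorem, the orbit closure of $x$ contains the fibre of $x$.

In both cases there is a dense set of fibres each of which is contained in $H$ or disjoint from it. Since $H$ has empty interior, $\pi|_H$ has rank at most $1$. ∎

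**Lemma 3.5.** *Otherwise, $X$ is projective and carries a faithful algebraic action of $A=\mathbb C$ or $\mathbb C^*$ whose subgroup $A_{\mathbb R}=\mathbb R$ or $\mathbb R_{>0}$ preserves $H$.*

*Proof.* By the Fujiki–Lieberman theorem [Li], $G_0=G\cap\operatorname{Aut}_0(X)$ has finite index in $G$, and $\operatorname{Aut}_0(X)$ is an extension of a compact torus by a linear algebraic group. The linear part is non-trivial because $G_0$ is not compact. So $X$ is ruled, hence projective, and $\operatorname{Aut}_0(X)$ is algebraic.

The group $G_0$ is definable in the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets. By Peterzil and Steinhorn [PS], a non-compact definable group contains a torsion-free definable subgroup of dimension $1$. Let $A_{\mathbb R}\cong\mathbb R$ be such a subgroup, and $A$ its Zariski closure.

A definable curve in a compact set has a limit. So $A_{\mathbb R}$ has trivial image in every compact quotient of $A$. Therefore $A=(\mathbb C^*)^r\times\mathbb C^s$ and $A_{\mathbb R}=\{(e^{\mu_1t},\dots,e^{\mu_rt},tv)\}$ with real $\mu_j$. Definable functions of one variable have Puiseux expansions at infinity. So either $r=0$, or $v=0$ and the $\mu_j$ are commensurable. ∎

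The closures of the general $A$-orbits form a pencil of rational curves. It remains to distinguish two cases.

**The pencil has no base point.** It is then a ruling $\pi$. If $\pi|_H$ has rank at most $1$, we are in case (2). Otherwise $H$ contains non-constant $A_{\mathbb R}$-orbits in all fibres over an open set. Their end points fill an open piece of a section $E$ of fixed points, so $E\subset H$.

Along $E$, the hypersurface is transverse to the fibres. For a general fibre $F$, the set $H\cap F$ is therefore a smooth curve near $E\cap F$. It is also a union of $A_{\mathbb R}$-orbits, and every non-constant orbit has an end at $E\cap F$. So it is a single round circle, and we are in case (3).

**The pencil has a base point $p$.** Then $X$ is rational and the general orbit closure $C$ has $C^2>0$. Every invariant irreducible curve is rational: after resolving the base points, it is a section or a component of a fibre.

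We claim that $H$ contains an $A$-invariant compact curve $E$. If $H$ is not Levi-flat, any of its finitely many curves will do. If it is Levi-flat, consider the leaf through an end point of an $A_{\mathbb R}$-orbit. This leaf is tangent to the generator of $A$. So it contains an open piece of an orbit closure or of a fixed curve, and this whole curve lies in $H$.

The curve $E$ is smooth and rational with $E^2=0$. It is therefore a fibre of an equivariant ruling $\pi':X\to\mathbb P^1$. The Hodge index theorem gives $C\cdot E>0$, so $A$ acts non-trivially on the base. Let $w$ be a coordinate on the base with $E=\{w=0\}$. We show that $H$ is necessarily Levi-flat.

*Case $A=\mathbb C$.* We may assume that $A$ acts on $y=1/w$ by translations. A general orbit closure is a section of $\pi'$ meeting $E$ at $p$. In local coordinates $(z,w)$ at $p$, it reads $z=\zeta w+O(w^2)$, where $\zeta$ is a rational function of the orbit.

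The real orbit of a general point of $H$ tends to $p$, with $w=1/(t+y)$. So near $p$ the hypersurface is $\{\operatorname{Im}w=u\,\varphi(z,u)\}$, with $u=\operatorname{Re}w$ and $\varphi(0)=0$. Comparing the terms in $t^{-2}$ along this orbit gives
$$\operatorname{Im}y+2\operatorname{Re}\big(\varphi_z(0)\,\zeta\big)+\varphi_u(0)=0 .$$
Thus a non-constant pluriharmonic function vanishes on an open subset of $H$, and $H$ is Levi-flat.

*Case $A=\mathbb C^*$.* We may assume that $A$ acts linearly on $w$. Push $E$ off itself inside $H$, to a sphere $\Sigma$ with non-zero homology class in $X$. The flow carries $\Sigma$ into arbitrarily small neighbourhoods of the analytic set $H\cap\{w=\infty\}$. So this set has dimension $2$ and contains a component of the fibre $\{w=\infty\}$. That component has self-intersection $0$, so it is the whole fibre.

Both invariant fibres thus lie in $H$, and we may assume that $p\in E$. The function $\arg w$ is constant along real orbits, and it has a limit at $p$ on each side of $E$ in $H$. General orbits tend to $p$. Hence $\arg w$ takes at most two values on a dense subset of $H$, and $H$ is Levi-flat.

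Finally, by Reeb's stability theorem the leaves near the sphere $E$ are compact. The map $\pi'$ is not surjective on them, so it is constant on each. We are in case (2), and Theorem E is proved. ∎

## 4. Singular examples

To prove Theorem D we look for an invariant arc from a source to a sink, and take a tube around it. It is not enough that the two basins meet, since the components of their intersection might all wander. We find an invariant component near a real saddle point.

Let $t>1$ be the largest root of $\chi(x)=x^{10}-x^8-x^5-x^2+1$, and let
$$f(x,y)=\Big(y,\ \frac{y+1+t}{x+t-t^{-1}}\Big).$$
The following facts are due to Bedford and Kim [BK1, §§2–3 and Theorem B, with $n=9$].

- The map $f$ lifts to an automorphism of the blow-up $X$ of $\mathbb P^2$ at twelve real points. Its characteristic polynomial on $H^2$ is $(x^3-1)\chi(x)$, where $\chi$ is irreducible, and its entropy is $\log t$.
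- It permutes cyclically three lines through the fixed point $p_-=(-t,-t)$, and $df^3(p_-)=t^3\,\mathrm{Id}$.
- The restriction of $f$ to $X(\mathbb R)$ has the same entropy, and the measure $\mu$ of maximal entropy is supported in $X(\mathbb R)$.

The other fixed point $p_+=(1+t^{-1},1+t^{-1})$ is not on the lines. Its eigenvalues are the roots of $x^2-x/(1+t)+1/t$, which have modulus $t^{-1/2}$. So $p_+$ is a sink and $p_-$ is a source. Let $U_+$ and $U_-$ be their basins of attraction and repulsion, both isomorphic to $\mathbb C^2$.

The curves orthogonal to $\theta$ have periodic and linearly independent classes, and the periodic classes span a space of dimension $3$. So $Z$ is exactly the union of the three lines. If $-l<0$ is the self-intersection of one of them, the second fixed point of $f^3$ on it has multipliers $t^{-3}$ and $t^{3+3l}$. It is therefore a saddle. Consequently $Z$ has a neighbourhood contained in the union of $U_-$ and the local unstable curves of these three saddles.

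We use the invariant currents of [Ca]. They are closed positive currents $T^\pm$ with continuous potentials and classes $\theta^\pm$, such that $f^*T^\pm=\lambda^{\pm1}T^\pm$ and $\mu=T^+\wedge T^-$. They have two further properties.

- $T^+$ vanishes on stable manifolds and on $U_+$, and $T^-$ vanishes on unstable manifolds and on $U_-$.
- If $T^+$ does not vanish on a holomorphic disc, the forward images of the disc accumulate on all of $\operatorname{supp}T^-$. The symmetric statement holds for $T^-$.

Write $T^++T^-=\omega+dd^cg$. Add to the function $\psi$ of (5) a small logarithmic pole at $p_+$, shrinking $\kappa$, and put $\rho=\psi-g$. Then $\rho$ is bounded above and continuous with values in $[-\infty,\infty)$. Its polar set is $Z\cup\{p_+\}$, and
$$dd^c\rho\ge\kappa-T^+-T^-.\tag{6}$$
By Liouville's theorem for subharmonic functions, $T^++T^-$ vanishes on no non-constant entire curve not contained in $Z$. In particular $\operatorname{supp}T^-$ meets $U_+$, and $\operatorname{supp}T^+$ meets $U_-$.

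By Katok's theorem [Ka], $f|_{X(\mathbb R)}$ has a saddle periodic point $q\notin Z$. Replace $f$ by an iterate of $f^3$ fixing $q$, with multipliers $\nu_u>1>\nu_s>0$, and let $\log\lambda$ denote its entropy. Identify the invariant manifolds $W^u$ and $W^s$ of $q$ with $\mathbb C$ by real linearising coordinates $\zeta$ and $\eta$. Their real points are the real axes.

By the above, $T^+|_{W^u}\neq0$ and $T^-|_{W^s}\ne0$. Hence $W^u$ meets $U_+$ and $W^s$ meets $U_-$.

Extend $(\zeta,\eta)$ to coordinates on a small bidisc $\Delta^2$ about $q$, in which the local invariant manifolds are the axes. We use the inclination lemma in the following form. For each $n$ and each $(\zeta,\eta)\in\Delta^2$, there is a unique orbit segment $x_0,\dots,x_n$ in $\Delta^2$ with $\eta(x_0)=\eta$ and $\zeta(x_n)=\zeta$. The maps $I_n(\zeta,\eta)=x_0$ and $J_n(\zeta,\eta)=x_n$ are holomorphic and injective, and uniformly
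$$I_n\to(0,\eta),\qquad J_n\to(\zeta,0).$$

**Lemma 4.1.** *The upper half-plane of $W^u$ lies in $U_+$. The upper half-plane of $W^s$ lies in $U_-$, except for a discrete subset.*

*Proof.* We first show that the slices $T^+|_{W^u}$ and $T^-|_{W^s}$ are supported on the real axes, as happens for real Hénon maps of maximal entropy [BLS]. We have $\lambda^nJ_n^*\mu=J_n^*T^+\wedge I_n^*T^-$, and the potentials of both factors converge uniformly. Thus
$$\lambda^nJ_n^*\mu\longrightarrow T^+|_{W^u}\otimes T^-|_{W^s}.$$
Both slices are non-zero near $0$, by invariance. If $\zeta$ is not real, then $J_n(\zeta,\cdot)$ stays away from $X(\mathbb R)\supset\operatorname{supp}\mu$ for large $n$. So $T^+|_{W^u}$ vanishes off the real axis near $0$, and then everywhere off the real axis by invariance. The argument for $W^s$ is symmetric.

By (6), the functions $\rho\circ f^n$ are subharmonic on the upper half-plane of $W^u$, and they are uniformly bounded above. By symmetry under conjugation, this half-plane meets $U_+$, and there they tend to $-\infty$. So they tend to $-\infty$ locally uniformly on the whole half-plane. The images of a compact connected subset meeting $U_+$ therefore approach $Z\cup\{p_+\}$. Being connected, they tend to $p_+$.

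In the same way, the backward images of compact subsets of the upper half-plane of $W^s$ approach $Z$. By the description of a neighbourhood of $Z$, the points of this half-plane outside $U_-$ form an analytic subset. It is proper, hence discrete. ∎

*Proof of Theorem D.* Let $U=U_+\cap U_-$. By Lemma 4.1 we can choose connected open sets
$$O^u\Subset U_+\cap(\Delta\times0),\qquad O^s\Subset U_-\cap(0\times\Delta),$$
containing respectively two points $\zeta_0,\nu_u\zeta_0$ and two points $\eta_0,\nu_s\eta_0$. For large $n$, the connected set $J_n(O^u\times O^s)$ lies in $U$.

It contains $x=J_n(\zeta_0,\eta_0)$. It also contains $f(x)$, because the shifted orbit segment has end coordinates close to $(\nu_u\zeta_0,\nu_s\eta_0)$. So $x$ and $f(x)$ are joined by a path in $U$.

The group $\langle f\rangle$ acts freely and properly on $U$, and this path projects to a loop in the complex surface $U/\langle f\rangle$. Deform it into an embedded analytic loop. The squared distance to this totally real curve, for an analytic metric, is strictly plurisubharmonic near it. So a thin tube around it has an analytic strictly pseudoconvex boundary, diffeomorphic to $S^2\times S^1$.

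The preimage of this boundary in $U$ is an invariant hypersurface diffeomorphic to $S^2\times\mathbb R$, whose two ends converge to $p_-$ and $p_+$. Its closure is the required sphere. ∎

Our methods leave two questions open. Does the relative compactness in Theorem C persist for hypersurfaces that are only of class $C^\infty$? Can the sphere of Theorem D be a real-analytic set at its singular points?

## Appendix: purely elliptic subgroups

The appendix of [Kl] shows that closed purely elliptic groups are compact. In our dimensions closedness is not needed.

**Lemma.** *A subgroup $F\subset\operatorname{Aut}(S_m)$ all of whose elements are elliptic is relatively compact.*

*Proof.* By (1), it suffices to treat $F\subset\mathrm{PU}(n,1)$ with $n\le2$. Suppose that $F$ is not relatively compact. Then there are $g_j\in F$ and boundary points $p_\pm$ with $g_j\to p_+$ locally uniformly off $p_-$. If some $g\in F$ had $g(p_+)\neq p_-$, then $gg_j$ would be hyperbolic for large $j$. So $F$ fixes the point $p_+=p_-$.

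Since its elements are elliptic, $F$ lies in $\mathrm U(n-1)\ltimes \mathcal H$, where $\mathcal H$ is the Heisenberg group. It meets $\mathcal H$ trivially, because the non-trivial elements of $\mathcal H$ are parabolic. For $n=1$ it is therefore trivial.

For $n=2$ it embeds in $\mathrm U(1)$, so it is abelian. The rotations that it induces on the quotient $\mathbb C$ of $\mathcal H$ by its centre then have a common fixed point. After conjugation its elements are $(z,u)\mapsto(e^{i\vartheta}z,u+c)$, and ellipticity forces $c=0$. Thus $F$ is relatively compact, a contradiction. ∎
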